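\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\iy}{\infty}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\begin{document}

\title{NEARISOMETRIES OF BANACH SPACES WITH UNBOUNDED ERROR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maps between Banach spaces that change each distance $t$ by at most
$\vp(t)=o(t)$. Our main theorem says that nearsurjective maps of this kind
preserve reflexivity if and only if $\int_1^\iy(\vp(t)/t)^{3/2}\,dt/t<\iy$.
We also find the exact condition for nonsurjective maps, and the exact
condition for the preservation of the isomorphism type.
\end{abstract}

\section{Introduction}

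All spaces in this paper are real. A {\it gauge} is a concave nondecreasing
function $\vp:[0,\iy)\to(0,\iy)$ such that $h(t)=\vp(t)/t\to0$ as $t\to\iy$.
A map $f:X\to Y$ between Banach spaces is a $\vp$-{\it nearisometry} if
$$
|\,\|f(x)-f(y)\|-\|x-y\|\,|\le\vp(\|x-y\|),\qquad x,y\in X.
$$
It is {\it nearsurjective} if ${\rm dist}(y,f(X))$ is bounded on $Y$. Note that
$h$ is continuous and decreasing, that $\vp$ is subadditive, and that
$\vp(\lambda t)\le\lambda\vp(t)$ for $\lambda\ge1$. We put
$$
I_a(\vp)=\int_1^\iy\Big(\frac{\vp(t)}t\Big)^a\,\frac{dt}t .
$$
We ask how much of the linear structure of a space can be recovered when its
distances are known only up to the error $\vp$.

For a constant gauge $\ve$ this is the problem of D.H. Hyers and S.M. Ulam
\cite{HyU}. It was solved for surjective maps by J. Gevirtz \cite{Gev}, and with
the best constant by M. Omladi\v c and P. \v Semrl \cite{OmS}. \v Semrl and
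J. V\"ais\"al\"a \cite{SeV} then proved that a nearsurjective
$\ve$-nearisometry with $f(0)=0$ lies within $2\ve$ of a surjective linear
isometry. For unbounded errors the fundamental result is that of
J. Lindenstrauss and A. Szankowski \cite{LiS}; see also \cite[Th. 1.3]{Gor}. If
\begin{equation}\label{LS}
I_1(\vp)<\iy
\end{equation}
and there is a $\vp$-nearisometry of $X$ onto $Y$, then $X$ and $Y$ are
linearly isometric. They also showed that \eqref{LS} is sharp for this
conclusion. Our subject is what remains of the linear structure beyond
\eqref{LS}.

Several weaker equivalences are known to forget the linear structure. M. Ribe
\cite{Rib} found a reflexive space uniformly homeomorphic to a nonreflexive
one, and I. Aharoni and Lindenstrauss \cite{AhL} found nonisomorphic uniformly
homeomorphic spaces that are uniformly convex. N.J. Kalton and M.I. Ostrovskii
\cite{KaO} showed that the unit ball of $\ell_p$ tends to that of $\ell_1$ in
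the Gromov--Hausdorff distance as $p\to1$. Recently R. Tanaka \cite{Tan},
building on \cite{OAI}, constructed nonisomorphic separable spaces at Lipschitz
distance one. The last two results provide sequences of increasingly accurate
maps. A $\vp$-nearisometry has to join such maps into a single one, and $\vp$
limits the speed at which it can pass from one to the next.

In Section 2 we treat nonsurjective maps. We show that reflexivity passes from
the target to the domain exactly when $\vp$ is bounded. For every unbounded
gauge, however slowly it grows, there is a $\vp$-nearisometry of $\ell_1$ into
a reflexive space.

In Section 3 we show that \eqref{LS} is necessary even for the isomorphism of
$X$ and $Y$. There is one pair of separable uniformly convex spaces, only one
of which has the approximation property, that admits a $\vp$-nearisometric
uniform homeomorphism for every gauge violating \eqref{LS}.

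Our main result is that reflexivity survives beyond \eqref{LS}, up to a second
threshold. Nearsurjective $\vp$-nearisometries preserve reflexivity if and only
if
\begin{equation}\label{main}
I_{3/2}(\vp)<\iy .
\end{equation}
For example, let $\vp(t)$ be comparable to $t/(\log t)^a$ for large $t$. If
$a>1$, the two spaces are isometric. If $2/3<a\le1$, they need not be
isomorphic, but they are both reflexive or both nonreflexive. If $0<a\le2/3$,
one can be reflexive while the other contains $\ell_1$. The sufficiency of
\eqref{main} is proved in Section 4, and its necessity in Section 5.

The exponent arises as follows. At scales where the relative error is $\ve$,
the map is nearly linear, and its nearly linear part moves by at most about
$\sqrt\ve$ during $\ve^{-1/2}$ doublings of the scale. We follow this motion in
the bidual, where each move costs its own square. The total cost is comparable
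to $I_{3/2}(\vp)$.

\section{Nearisometries into reflexive spaces}

We call a bounded sequence $(x_n)$ a {\it James sequence} if the distance
between ${\rm conv}\{x_n:n\le m\}$ and ${\rm conv}\{x_n:n>m\}$ has a positive
lower bound independent of $m$. A reflexive space contains no such sequence, as
one sees by applying Mazur's theorem to a weak cluster point.

The second half of the next theorem uses the method by which Kalton \cite{Ka1}
embedded stable metric spaces into reflexive spaces; see also \cite{BaL}.

\begin{thm}\label{into}
Let $\vp$ be a gauge. If $\vp$ is bounded and there is a $\vp$-nearisometry of
$X$ into a reflexive space, then $X$ is reflexive. If $\vp$ is unbounded, then
there is a $\vp$-nearisometry of $\ell_1$ into a reflexive space.
\end{thm}
{\bf Proof.} Let $f:X\to Y$ be an $\ve$-nearisometry with $f(0)=0$. By a
theorem of L. Cheng, Y. Dong and W. Zhang \cite{CDZ}, for each $x^*\in X^*$
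there is $y^*\in Y^*$ with $\|y^*\|=\|x^*\|$ and
$|y^*f(x)-x^*x|\le4\ve\|x^*\|$ for all $x$. If $X$ is not reflexive, then by
\cite{Jam} there are $x_n$ and $x_k^*$ of norm at most one such that $x_k^*x_n$
is $1/2$ for $k\le n$ and $0$ for $k>n$. The corresponding functionals $y_k^*$
show that $f(32\ve x_n)$ is a James sequence in $Y$.

Now let $\vp$ be unbounded. Let $Z$ be the Banach space of functions
$g:\ell_1\to{\bf R}$ with $g(0)=0$ and
$$
\|g\|_Z=\sup_{p,q}\frac{|g(p)-g(q)|}{\|p-q\|+\vp(0)}<\iy .
$$
For $x\in\ell_1$ and $t>0$, let $\chi_{x,t}(s)$ be the measure of the set of
all $a\in[0,\min(s,t)]$ with $|a-\|x\||\ge\vp(t)/2$, and put
$$
g_{x,t}(p)=\chi_{x,t}(\|p-x\|)-\chi_{x,t}(\|x\|).
$$
This function is bounded and $1$-Lipschitz. It vanishes for $\|p\|\le\vp(t)/2$
and is constant for $\|p-x\|\ge t$. Moreover,
\begin{equation}\label{norming}
g_{x,t}(y)-g_{x,t}(x)\ge t-\vp(t)\qquad\mbox{if }\|y-x\|=t.
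\end{equation}

We claim that the set $K$ of all $g_{x,t}$ is relatively weakly compact in $Z$.
By Grothendieck's criterion \cite{Gro}, it suffices to show for
$g_n=g_{x_n,t_n}$ that the two iterated limits of
$$
\frac{g_n(p_m)-g_n(q_m)}{\|p_m-q_m\|+\vp(0)}
$$
agree whenever they exist. Passing to subsequences, we may assume that $t_n$,
$\|x_n\|$, $\|p_m\|$, $\|q_m\|$ and $\|p_m-q_m\|$ converge in $[0,\iy]$.

If $t_n$ and $x_n$ are bounded, we may also assume that $\chi_{x_n,t_n}$
converges uniformly on $[0,\iy]$, and that the iterated limits of
$\|p_m-x_n\|$ and $\|q_m-x_n\|$ exist in $[0,\iy]$. These limits do not depend
on the order, because $\ell_1$ is stable \cite{KrM}. The claim follows in this
case.

Otherwise $g_n$ vanishes on a ball about the origin whose radius tends to
$\iy$, so that $\lim_m\lim_n$ is zero. If both $p_m$ and $q_m$ are bounded, the
numerator vanishes for all $m$ when $n$ is large. If both are unbounded, it
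vanishes for fixed $n$ and large $m$. If exactly one is unbounded, the
denominator tends to $\iy$. Hence $\lim_n\lim_m$ is also zero.

By \cite{DFJP} there is a reflexive space $E$, continuously included in $Z$,
whose unit ball contains $K$. Replacing its norm by
$\max(\|\cdot\|_E,\|\cdot\|_Z)$, we may assume that this ball lies in the unit
ball of $Z$. Define $f:\ell_1\to E^*$ by $f(x)g=g(x)$. If $\|x-y\|=t$, then
\eqref{norming} gives $t-\vp(t)\le\|f(x)-f(y)\|\le t+\vp(0)$, as required.

\section{Nearisometries between uniformly convex spaces}

Both of our surjective examples are obtained by letting a nearly isometric map
vary slowly with the norm of the argument. This device goes back to
\cite{Rib}.

\begin{lem}\label{glue}
Let $X,Y$ be normed spaces, and let $L_r:X\to Y$, $r>0$, be maps with $L_r0=0$.
Suppose that
\begin{align}
|\,\|L_rx-L_rx'\|-\|x-x'\|\,|&\le A_1h(r)\|x-x'\|+A_2
&&\mbox{for }\|x\|,\|x'\|\le r,\label{ga}\\
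\|L_rx-L_sx\|&\le A_1s\int_s^rh(\tau)\frac{d\tau}\tau+A_2
&&\mbox{for }0<\|x\|=s\le r.\label{gb}
\end{align}
Then the map $f(x)=L_{\|x\|}x$, $f(0)=0$, changes each distance $t$ by at most
$4A_1\vp(t)+2A_2$.
\end{lem}
{\bf Proof.} Let $r=\|x\|\ge s=\|x'\|$ and $t=\|x-x'\|>0$. Then
$r-s\le t\le2r$, and so $h(r)t\le2\vp(t)$. If $s\ge t$, then
$s\int_s^rh(\tau)\,d\tau/\tau\le th(s)\le\vp(t)$. If $0<s<t$, then $r\le2t$,
and the same expression is at most
$\vp(2t)\,s\int_s^\iy\tau^{-2}d\tau\le2\vp(t)$. Now compare $f(x')$ with
$L_rx'$ and apply \eqref{ga}.\\

Additive constants are harmless. If $f$ changes each distance $t$ by at most
$\vp(t)/2+A$, then
\begin{equation}\label{scale}
x\mapsto f(\lambda x)/\lambda\ \mbox{ is a $\vp$-nearisometry for all large }\lambda .
\end{equation}

In the next proof we use the fact that multiples of the graph of a quotient map
converge in the gap topology; compare \cite{Ost}. The approximation property
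was used to distinguish uniformly homeomorphic spaces in \cite{Ka2}.

\begin{thm}\label{uc}
There are separable uniformly convex spaces $X$ and $Y$ such that $Y$ has the
approximation property, $X$ does not, and for every gauge with $I_1(\vp)=\iy$
there is a $\vp$-nearisometric uniform homeomorphism of $X$ onto $Y$.

Thus surjective $\vp$-nearisometries preserve the isomorphism type if and only
if \eqref{LS} holds.
\end{thm}
{\bf Proof.} The space $\ell_4$ has a subspace without the approximation
property \cite{Dav}. Its dual $E$ also fails this property, and there is a
quotient map $Q$ of $G=\ell_{4/3}$ onto $E$. Let $\sigma(e)$ be the element of
least norm in $Q^{-1}(e)$. Then $\sigma$ is homogeneous and
$\|\sigma(e)\|=\|e\|$. By uniform convexity, $\sigma$ is uniformly continuous
on bounded sets.

Let $g_0,g_1,\dots$ be independent standard Gaussian variables, and let $\cW$
be the subspace of the uniformly convex space $L_2(E\oplus_2G)$ consisting of
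all convergent sums $u=\sum_{k\ge0}g_k(e_k,z_k)$. It is closed, the partial sum
projections are contractions, and $\|(e_k,z_k)\|\le\|u\|$. Permutations and
plane rotations of the coefficients are isometries of $\cW$. Put $a_0=0$,
$a_k=2^{-k}$ for $k\ge1$, and
$$
X=\{u\in\cW:Qz_k=a_ke_k\mbox{ for all }k\ge0\},\qquad
Y=\{u\in X:(e_0,z_0)=0\}.
$$
The space $Y$ has a Schauder decomposition into spaces isomorphic to $G$, so it
has the approximation property. The map $u\mapsto g_0(e_0,0)$ projects $X$ onto
a copy of $E$, so $X$ does not.

Let $I_1(\vp)=\iy$. Choose $1=R_1<R_2<\cdots$ with
$\int_{R_j}^{R_{j+1}}h(t)\,dt/t=\pi/2$, and integers $0=k_0<k_1<\cdots$ with
$2^{k_j}\ge16jR_{j+1}$ for $j\ge1$. For $r\le1$, let $T_r$ move the coefficient
at place $k_i$ to place $k_{i+1}$ for every $i\ge0$, and fix the others. For
$R_j\le r\le R_{j+1}$, let $T_r$ be $T_{R_j}$ followed by the rotation of the
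places $k_j,k_{j+1}$ through the angle $\int_{R_j}^rh(t)\,dt/t$. Each $T_r$ is
a linear isometry of $\cW$ onto the subspace where $(e_0,z_0)=0$, and
$$
\|T_r-T_s\|\le4\int_s^rh(t)\frac{dt}t\qquad(s\le r).
$$
By induction, $T_{R_j}$ moves place $0$ to $k_j$, moves $k_i$ to $k_{i+1}$ for
$i\ge j$, and fixes the other places, all up to signs.

Fix $r\in[R_j,R_{j+1}]$, or $r\le1$ and $j=1$, and let $(t_{kl})$ be the matrix
of $T_r$. Each row and column has at most two nonzero entries, and the nonzero
entries off the diagonal have both indices in $\{0,k_j,k_{j+1},\dots\}$. For
$u\in\cW$ put $d_k=\sum_lt_{kl}(a_k-a_l)e_l$. Then $d_0=0$ and
$$
\sum_k\|d_k\|\le4\sum_{i\ge j}2^{-k_i}\|u\|\le\frac{\|u\|}{2jR_{j+1}} .
$$
The coefficients $(e_k',z_k')$ of $T_ru$ satisfy
$$
a_ke_k'-Qz_k'=d_k+\sum_lt_{kl}(a_le_l-Qz_l).
$$
Hence
$$
M_ru=T_ru+\sum_kg_k(0,\sigma(d_k))
$$
lies in $Y$ if and only if $u\in X$. The $d_k$ depend only on the
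$E$-components of $u$, which are those of $T_r^{-1}M_ru$. Therefore $M_r$ is a
homogeneous bijection of $X$ onto $Y$, with inverse
$v\mapsto T_r^{-1}(v-\sum_kg_k(0,\sigma(d_k)))$, where the $d_k$ are computed
from $T_r^{-1}v$.

Put $L_ru=\|u\|M_ru/\|M_ru\|$ and $L_r0=0$. This is a norm-preserving bijection
of $X$ onto $Y$, and
\begin{equation}\label{close}
\|L_ru-T_ru\|\le2\|M_ru-T_ru\|\le1/j\qquad\mbox{for }\|u\|\le r.
\end{equation}
Thus Lemma \ref{glue} applies with $A_1=4$ and $A_2=2$. The resulting map $f$
is bijective, with $f^{-1}(v)=L_{\|v\|}^{-1}v$.

The formulas for $M_r$ and $M_r^{-1}$ show that $f$ and $f^{-1}$ are uniformly
continuous on bounded sets. By \eqref{close} they differ by $o(1)$ at infinity
from the Lipschitz maps $u\mapsto T_{\|u\|}u$ and
$v\mapsto T_{\|v\|}^{-1}v$. So they are uniformly continuous. To finish, carry
out the construction for $\vp/32$ and use \eqref{scale}. The last assertion of
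the theorem now follows from \cite{LiS}.

\section{Nearisometries that preserve reflexivity}

We need three lemmas. The first is essentially an observation from \cite{LiS};
see \cite[Fact 1.2]{Gor}.

\begin{lem}\label{bij}
A nearsurjective $\vp$-nearisometry $f:X\to Y$ between Banach spaces is at
bounded distance from a bijection.
\end{lem}
{\bf Proof.} We may assume that $X\ne\{0\}$. Choose $c$ with $\vp(t)\le t/2$
for $t\ge c$, and let $N$ be a maximal $c$-separated subset of $X$. Then $f$
maps $N$ injectively onto a $c/2$-separated set from which the points of $Y$
have bounded distance. Both spaces therefore have density character $|N|$, and
all their balls have cardinality $|N|^{\aleph_0}$. Partition $X$ and $Y$ into
sets $X_p$ and $Y_p$, $p\in N$, of uniformly bounded diameter, containing balls
about $p$ and $f(p)$ respectively. Map each $X_p$ bijectively onto $Y_p$.\\

Estimates of the next type occur in \cite{Gev,LiS,Gor}. We include a proof by
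the reflection method, for which see \cite{Vai,Gor}.

\begin{lem}\label{mid}
Let $f:X\to Y$ be a bijective $\vp$-nearisometry, where $I_{3/2}(\vp)<\iy$.
Then there is a gauge $\psi$ with $I_{3/2}(\psi)<\iy$ such that $f$ and
$f^{-1}$ are $\psi$-nearisometries and
$$
\Big\|f\Big(\frac{x+y}2\Big)-\frac{f(x)+f(y)}2\Big\|\le\psi(\|x-y\|),\qquad x,y\in X.
$$
\end{lem}
{\bf Proof.} Put $\psi_0(t)=\int_0^{t+1}\min(h(s),h(1))\,ds$. This is a gauge,
$\psi_0\ge\vp$, and $I_{3/2}(\psi_0)<\iy$ by Jensen's inequality and Fubini's
theorem. We show that a multiple of $\psi_0$ works. Since $\vp(0)>0$ and
$\vp(t)=o(t)$, the numbers $\vp(\|x-y\|)$ and $\vp(\|f(x)-f(y)\|)$ are
comparable. So $f^{-1}$ is a nearisometry for a multiple of $\vp$.

Fix $x,y$, and put $t=\|x-y\|$ and $z=(x+y)/2$. Let $\rho(p)=x+y-p$,
$\rho'(q)=f(x)+f(y)-q$ and $g=\rho f^{-1}\rho'f$. Then $g(x)=x$ and
$g^{-1}=\rho g\rho$. Both $g$ and $g^{-1}$ are $K\vp$-nearisometries, with $K$
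depending only on $\vp$. For $b>0$, each of them takes a distance $d$ to a
distance at least $\min(d,b)-K\vp(b)$, because $h$ decreases. Consequently
\begin{equation}\label{iter}
\|g^np-g^nq\|\ge b-|n|K\vp(b)\qquad\mbox{if }0<b\le\|p-q\|.
\end{equation}

Put $a_n=\|g^nz-z\|$ and $\lambda=a_1$. The quantity to be estimated equals
$\|\rho'f(z)-f(z)\|/2\le(\lambda+\vp(\lambda))/2$. It is therefore enough to
bound $\lambda$ by a multiple of $\psi_0(t)$. As $g(x)=x$, we have
$\lambda\le t+K\vp(t)$, so we may assume that $1\le\lambda<4t$. Let $k$ be the
least integer with $2^k\lambda\ge4t$, and put
$$
\lambda_j=\lambda-\frac K2\sum_{i=1}^j\vp(2^i\lambda),\qquad0\le j\le k.
$$
If $\lambda_k<\lambda/2$, the inequality $\vp(a)\le2\int_a^{2a}h$ gives
$\lambda\le2K\psi_0(16t)\le32K\psi_0(t)$.

Suppose that $\lambda_k\ge\lambda/2$. Since $g^{-n}z=\rho g^nz$, we have
$\|g^nz-g^{-n}z\|=2a_n$. Applying \eqref{iter} to this pair, with $n=2^j$ and
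$b=2^{j+1}\lambda_j$, we obtain by induction that $a_{2^j}\ge2^j\lambda_j$ for
$j\le k$. For $n=2^k$ it follows that $a_n\ge2t$, and so $\|g^nz-x\|\ge t$. Now
\eqref{iter} for $g^{-n}$ gives $t/2\ge t-nK\vp(t)$. Hence
$\lambda<8t/n\le16K\vp(t)$.

\begin{lem}\label{radii}
For every gauge there are radii $1\le R_1<R_2<\cdots$ tending to $\iy$ such
that $h(R_1)\le1$ and
$$
\eta_j:=\int_{R_j}^{R_{j+1}}h(t)\frac{dt}t=\sqrt{h(R_{j+1})}.
$$
Moreover, $\sum\eta_j^2<\iy$ if and only if $I_{3/2}(\vp)<\iy$.
\end{lem}
{\bf Proof.} As functions of $R_{j+1}$, the integral increases from $0$ and the
square root decreases to $0$. So $R_{j+1}$ exists. If the radii were bounded,
the integrals would tend to $0$ and the square roots would not. For $j\ge2$ we
have $\eta_j\le\sqrt h\le\eta_{j-1}$ on $[R_j,R_{j+1}]$, so the integral of
$h(t)^{3/2}/t$ over this interval lies between $\eta_j^2$ and $\eta_{j-1}^2$.

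\begin{prop}\label{pos}
Let $I_{3/2}(\vp)<\iy$, and let $f:X\to Y$ be a nearsurjective
$\vp$-nearisometry. Then $X$ is reflexive if and only if $Y$ is reflexive.
\end{prop}
{\bf Proof.} By Lemmas \ref{bij} and \ref{mid} we may assume that $f$ is
bijective, that $f(0)=0$, and that the conclusion of Lemma \ref{mid} holds with
$\psi=\vp$. By symmetry it suffices to assume that $X$ is not reflexive and to
find a James sequence in $Y$. Below, all vectors and scalars range over bounded
sets. The constants in $O(\cdot)$ depend on these bounds and on $\vp$, but not
on $R$ or $j$.

For $R\ge1$ put $f_R(x)=f(Rx)/R$. Since $\vp(Rd)/R\le(1+d)h(R)$, we have
\begin{align}
\|f_R(x)-f_R(x')\|&=\|x-x'\|+O(h(R)),\label{p1}\\
f_R(ax+bx')&=af_R(x)+bf_R(x')+O(h(R)).\label{p2}
\end{align}
Indeed, approximate additivity follows from the midpoint estimate for the pairs
$x,x'$ and $0,x+x'$. The function $a\mapsto f_R(ax)-af_R(x)$ vanishes at $0$
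and $1$ and satisfies Jensen's equation up to $O(h(R))$. It is therefore
$O(h(R))$ at the dyadic points of $[0,1]$, and then on all of $[0,1]$ by
\eqref{p1}. Together these facts give \eqref{p2}. Both estimates also hold for
$f_R^{-1}$.

For $R\le R'\le2R$, \eqref{p2} gives $f_{R'}(x)=f_R(x)+O(h(R))$. Summing over
doublings, we get
$$
f_{R'}(x)-f_R(x)=O\Big(h(R)+\int_R^{R'}h(t)\frac{dt}t\Big)\qquad\mbox{for all }R'\ge R.
$$
Take $R_j,\eta_j$ from Lemma \ref{radii}, and put $\ve_j=\eta_j^2$ and
$F_j=f_{R_{j+1}}$. Then $\sum\ve_j<\iy$ and $F_{j+1}(x)-F_j(x)=O(\eta_j)$.

Fix $j$ for the moment, and put $U=F_{j+1}^{-1}F_j$, $V=U^{-1}$ and $A=U-I$.
The maps $U$ and $V$ satisfy \eqref{p1} and \eqref{p2} with error $O(\ve_j)$.
The map $A$ satisfies \eqref{p2} with the same error, and $Ax=O(\eta_j)$.
Writing $x-x'$ as a multiple of a unit vector, we see that
\begin{equation}\label{second}
Ax-Ax'=O(\ve_j)\qquad\mbox{whenever }x-x'=O(\eta_j).
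\end{equation}
In particular, $Vx=x-A(Vx)=x-Ax+O(\ve_j)$.

We now extend $U$ to $X^{**}$. The principle of local reflexivity gives maps
$J_i:X^{**}\to X$ and an ultrafilter on their index set such that
$\|J_iz\|\le2\|z\|$ and, along the ultrafilter,
$$
J_iz\stackrel{w^*}\to z,\qquad\|x-\mu J_iz\|\to\|x-\mu z\|,\qquad
\|J_iz-J_iz'\|\to\|z-z'\|
$$
for all $z,z'\in X^{**}$, $x\in X$ and $\mu\in{\bf R}$. (Extend each local
reflexivity operator by zero outside its finite-dimensional domain.) Let
$\hat Uz$, $\hat Vz$ and $\hat Az$ be the $w^*$-limits of $U(J_iz)$, $V(J_iz)$
and $A(J_iz)$. Then
$$
\hat Uz=z+\hat Az,\qquad\hat Vz=z-\hat Az+O(\ve_j),\qquad\hat Az=O(\eta_j),
$$
and \eqref{second} holds for $\hat A$. It follows that
$\hat V\hat Uz=z+O(\ve_j)$. By $w^*$-lower semicontinuity of the norm,
$$
\|Ux-\mu\hat Uz\|\le\lim_i\|Ux-\mu U(J_iz)\|\le\|x-\mu z\|+O(\ve_j).
$$
The same inequality holds for $V$. Applying it to $Ux$ and $\hat Uz$, we obtain
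\begin{equation}\label{bidual}
\|Ux-\mu\hat Uz\|=\|x-\mu z\|+O(\ve_j).
\end{equation}

Write $\hat U_j$ for the map just constructed. Let $j_0$ be large, choose a
unit vector $z_{j_0}\in X^{**}$ with ${\rm dist}(z_{j_0},X)>3/4$, and put
$z_{j+1}=\hat U_jz_j$. For $y\in Y$ with $\|y\|\le9$ and $0\le\mu\le1$ define
$$
\sigma_j(y,\mu)=\|F_j^{-1}(y)-\mu z_j\|.
$$
Since $\sum\ve_j<\iy$, \eqref{bidual} shows that if $j_0$ is large enough, then
$\|z_j\|\le2$ for all $j\ge j_0$, and $\sigma_j$ converges uniformly to a
function $\sigma$ with $|\sigma-\sigma_{j_0}|\le1/4$. Thus
$$
\sigma(y,0)=\|y\|,\qquad\sigma(y,1)\ge1/2.
$$

We claim that for every compact $K\subset Y$ in the ball of radius $6$ and
every $\theta>0$, there is $y\in Y$ with $\|y\|\le3$ such that
\begin{equation}\label{step}
\sigma(w-\lambda y,\mu)\ge\sigma(w,\lambda+\mu)-\theta
\qquad(w\in K,\ \lambda,\mu\ge0,\ \lambda+\mu\le1).
\end{equation}
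Take $j$ large. By \eqref{p1}, $F_j^{-1}(K)$ lies within $O(\ve_j)$ of a finite
set $P$. By Goldstine's theorem, $w^*$-lower semicontinuity, and the
compactness of the set of pairs $(\lambda,\mu)$, there is $x\in X$ with
$\|x\|\le2$ such that
$$
\|p-\lambda x-\mu z_j\|\ge\|p-(\lambda+\mu)z_j\|-\ve_j
$$
for all $p\in P$ and all these pairs. Put $y=F_j(x)$. Then
$F_j^{-1}(w-\lambda y)=F_j^{-1}(w)-\lambda x+O(\ve_j)$, so \eqref{step} holds
for $\sigma_j$ with $\theta=O(\ve_j)$. Since $\sigma_j\to\sigma$ uniformly, the
claim follows.

Choose $y_1,y_2,\dots$ inductively, taking for $y_n$ the vector given by the
claim for $\theta=2^{-n-2}$ and $K=\{\sum_{i<n}a_iy_i:\sum|a_i|\le2\}$. Let
$w\in{\rm conv}\{y_1,\dots,y_m\}$, and let $\sum_{i=m+1}^n\lambda_iy_i$ be a
convex combination. Applying \eqref{step} to $y_n,y_{n-1},\dots,y_{m+1}$ in
turn, we get
$$
\Big\|w-\sum\lambda_iy_i\Big\|=\sigma\Big(w-\sum\lambda_iy_i,0\Big)
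\ge\sigma(w,1)-\frac14\ge\frac14 .
$$
So $(y_n)$ is a James sequence.

\section{Nearisometries onto reflexive spaces}

In the construction of this section we assume that $I_{3/2}(\vp)=\iy$. We take
$R_j,\eta_j$ from Lemma \ref{radii}, and $C$ denotes absolute constants. Put
$N_j=2\lceil2/\eta_j\rceil$ and $\delta_j=\pi/N_j$. Then
$\eta_j/2\le\delta_j\le\eta_j$, and hence
\begin{equation}\label{zero}
\prod_{j>m}\cos\delta_j=0\qquad\mbox{for every }m.
\end{equation}
Our two spaces will be deformations of one space, in the way that $\ell_p$ is a
deformation of $\ell_1$. Each deformation leaves one direction in each of
infinitely many planes untouched. The two directions in the $j$th plane differ
by the angle $\delta_j$.

Let $(H,|\cdot|)$ be the Hilbert tensor product of a sequence of Euclidean
planes, with reference vector $(1,0)$ in each factor. Put
$\xi_j(n)=(\cos n\delta_j,\sin n\delta_j)$. Let $\Gamma$ be the group of
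finitely supported integer sequences. The unit vectors
$\xi_\gamma=\bigotimes_j\xi_j(\gamma_j)$, $\gamma\in\Gamma$, span a dense
subspace of $H$. Write $|n|_j={\rm dist}(n,N_j{\bf Z})$, and define
$$
\nu(\gamma)=\prod_j(\cos\delta_j)^{|\gamma_j|_j},\qquad
p_\omega(x)=\sup_{\gamma\in\Gamma}\nu(\gamma-\omega)|\langle x,\xi_\gamma\rangle|
\quad(\omega\in\Gamma,\ x\in H).
$$
Then $p_\omega(x)\le|x|$, and
\begin{equation}\label{cos}
\nu(\gamma)\nu(\gamma')\le\nu(\gamma+\gamma'),\qquad
|\cos n\delta_j|\le(\cos\delta_j)^{|n|_j}.
\end{equation}

An operator on $H$ is {\it tame} if it is a contraction for $|\cdot|$ and for
every $p_\omega$. It is $c$-{\it tame} if it is $c$ times a tame operator. The
tame operators form a norm-closed absolutely convex set that is closed under
products. Let $P_{j,n}$ be the orthogonal projection onto $\xi_j(n)$, acting in
the $j$th factor. If $\gamma'$ is $\gamma$ with its $j$th entry changed to $n$,
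then
$\langle P_{j,n}x,\xi_\gamma\rangle=\cos((\gamma_j-n)\delta_j)\langle x,\xi_{\gamma'}\rangle$.
By \eqref{cos}, $P_{j,n}$ is tame. So is $I-P_{j,n}=P_{j,n+N_j/2}$.

Let $\cF$ be the space of finitely supported sequences $u=(u_i)_{i\ge1}$ in
$H$. We call the $u_i$ the {\it rows} of $u$, and let operators on $H$ act row
by row. For $S\subset{\bf N}$, let $Su$ be $u$ with the rows outside $S$
replaced by zero. Define a seminorm $q$ and a norm $\alpha$ on $\cF$ by
$$
q(u)=\sup_\omega\sum_ip_\omega(u_i),\qquad
\alpha(u)^2=\sum_i|u_i|^2+\sup_{\mathcal S}\sum_{S\in\mathcal S}q(Su)^2,
$$
where $\mathcal S$ runs over the partitions of ${\bf N}$. The following
properties are immediate.
\begin{itemize}
\item[(i)] Applying tame operators to the rows, possibly a different one to
each row, does not increase $\alpha$.
\item[(ii)] $\alpha(u+v)^2\ge\alpha(u)^2+\alpha(v)^2$ if $u,v$ have disjoint
supports.
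\item[(iii)] If $O_j(\theta)$ is the rotation of the $j$th factor through
$\theta$, then $O_j(\delta_j)$ preserves $\alpha$, since it permutes the
seminorms $p_\omega$.
\end{itemize}

Choose $\kappa_j>0$ with
$$
b_j:=\sum_{k\ge j}\kappa_k\le b_0R_{j+1}^{-2},
$$
where $b_0\le1/8$ is a sufficiently small absolute constant. An {\it exponent}
is an operator $D=\sum_{j\in J}\kappa_j(I-P_{j,n})$ with $J\subset{\bf N}$ and
$n\in\{0,1\}$. Its {\it size} is $d=\sum_{j\in J}\kappa_j$. For $\tau>0$ we have
$\tau^D=\prod_{j\in J}(P_{j,n}+\tau^{\kappa_j}(I-P_{j,n}))$. Write each factor
as a nonnegative combination of $I$ and $P_{j,n}$ if $\tau\le1$, and of $I$ and
$I-P_{j,n}$ if $\tau\ge1$. Expanding the product, we see that
\begin{equation}\label{tame}
\tau^D\mbox{ is }\max(1,\tau^d)\mbox{-tame},\qquad
\tau^D-I\mbox{ is }2|\tau^d-1|\mbox{-tame}.
\end{equation}

A {\it weight} is a sequence $w$ of positive numbers with sum at most one. We
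write $w(S)=\sum_{i\in S}w_i$ and $w^Du=(w_i^Du_i)$, and define the norms
$$
\|u\|_D=\sup_w\alpha(w^Du),\qquad
\|u\|_{D,w}=\sup_{S\ne\emptyset}\frac{\|Su\|_D}{w(S)^{1/4}}\ge\|u\|_D .
$$
By (i), applying to the rows tame operators that commute with $D$ does not
increase these norms. If $u$ has a single nonzero row $x$, then
$|x|\le\|u\|_D\le\sqrt2|x|$.

The second half of the next lemma uses an argument of G. Pisier \cite{Pis}.

\begin{lem}\label{control}
If $u$ and $v$ have disjoint supports, then
$\|u+v\|_D^4\ge\|u\|_D^4+\|v\|_D^4$. For each $u\in\cF$ there is a weight $w$
with $\|u\|_{D,w}\le2\|u\|_D$.
\end{lem}
{\bf Proof.} Let $u,v\ne0$, and consider weights of the form
$\lambda w+(1-\lambda)w'$. By (i), (ii) and \eqref{tame}, and since $d\le1/4$,
$$
\|u+v\|_D^2\ge\sqrt\lambda\,\|u\|_D^2+\sqrt{1-\lambda}\,\|v\|_D^2.
$$
The choice $\lambda=\|u\|_D^4/(\|u\|_D^4+\|v\|_D^4)$ gives the first assertion.

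Let $\|u\|_D=1$, let $u^*$ be a norming functional, and put $m(S)=u^*(Su)$.
Then
$$
1-m(S)\le\|u-Su\|_D\le(1-\|Su\|_D^4)^{1/4}\le1-\|Su\|_D^4/4 .
$$
Thus $m$ is a probability measure with $\|Su\|_D^4\le4m(S)$. Take
$w_i=m(\{i\})/2+2^{-i-1}$.

\begin{lem}\label{comp}
Let an exponent be split as $D+B$, where $D$ and $B$ are exponents with
disjoint index sets and $B$ has size $b>0$. Then, for all weights $w,w'$,
\begin{align}
\|w^Bu\|_D&\le(1+C\sqrt b)\|u\|_{D+B}\le2\|u\|_{D+B},\label{c1}\\
\|(w'/w)^Bv-v\|_{D,w'}&\le Cb\|v\|_{D,w}\qquad\mbox{if }w'\ge w/2,\label{c2}\\
\big|\,\|w^{-B}v\|_{D+B}-\|v\|_D\big|&\le C\sqrt b\,\|v\|_{D,w}.\label{c3}
\end{align}
\end{lem}
{\bf Proof.} Given a weight $w''$, put $\bar w=(1-b)w''+bw$. By \eqref{tame},
$$
\alpha((w'')^Dw^Bu)\le(1-b)^{-1}b^{-b}\alpha(\bar w^{D+B}u).
$$
This proves \eqref{c1}, since $b\le b_0$.

For $l\ge0$ let $S_l=\{i:e^{l-1}<w_i'/w_i\le e^l\}$. If $w'\ge w/2$, these sets
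cover ${\bf N}$. For $i\in S_l$ the operator $(w_i'/w_i)^B-I$ is
$C(l+1)be^{lb}$-tame, and $w(S\cap S_l)\le e^{1-l}w'(S)$ for every $S$. Hence
$$
\|S((w'/w)^Bv-v)\|_D\le Cb\sum_{l\ge0}(l+1)e^{lb}e^{(1-l)/4}\,w'(S)^{1/4}\|v\|_{D,w}.
$$
As $b\le1/8$, this gives \eqref{c2}.

The lower bound for $\|w^{-B}v\|_{D+B}$ in \eqref{c3} follows from \eqref{c1}.
For the upper bound, let $w''$ be any weight and put $w'=(w+w'')/2$. By
\eqref{tame} and \eqref{c2},
\begin{align*}
\alpha((w'')^{D+B}w^{-B}v)&\le\|(w''/w)^Bv\|_D\le2^b\|(w'/w)^Bv\|_D\\
&\le2^b(\|v\|_D+Cb\|v\|_{D,w}),
\end{align*}
and the lemma is proved.\\

Put $D_n=\sum_{j\ge1}\kappa_j(I-P_{j,n})$ for $n=0,1$. Let $X$ and $Y$ be the
completions of $\cF$ in the norms $\|\cdot\|_{D_0}$ and $\|\cdot\|_{D_1}$. Both
spaces are separable.

\begin{prop}\label{spaces}
The space $X$ contains $\ell_1$, and $Y$ is reflexive.
\end{prop}
{\bf Proof.} If $u_i=a_i\xi_0$ for all $i$, where $0$ is the zero of $\Gamma$,
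then $D_0u=0$. Hence $\|u\|_X=\alpha(u)$, which lies between $\sum|a_i|$ and
$\sqrt2\sum|a_i|$.

The rows form an unconditional Schauder decomposition of $Y$ into spaces
isomorphic to $H$. It is boundedly complete by Lemma \ref{control}. A space
with a shrinking and boundedly complete decomposition into reflexive spaces is
reflexive \cite{San}, so it remains to prove that the decomposition is
shrinking. Suppose not. Then there are $y^*\in Y^*$ of norm one, $c>0$, and
disjointly supported $u^n\in\cF$ with $\|u^n\|_Y\le1$ and $y^*u^n>c$.

Write $P_j=P_{j,1}$, $\Pi_0=I$ and $\Pi_m=P_1\cdots P_m$. Suppose that
$v^1,\dots,v^M$ are disjointly supported, $\|v^n\|_Y\le1$ and $P_jv^n=0$. Let a
weight $w$ give mass $\lambda_n$ to the support of $v^n$. Then
$\alpha((w/\lambda_n)^{D_1}v^n)\le1$, and on the kernel of $P_j$ the operator
$\lambda_n^{D_1}$ agrees with a $\lambda_n^{\kappa_j}$-tame operator. Thus
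$\alpha(w^{D_1}v^n)\le\lambda_n^{\kappa_j}$, and so
$\|\sum v^n\|_Y\le M^{1-\kappa_j}$. It follows that
$y^*(I-P_j)\Pi_{j-1}u^n\to0$ for each $j$. Summing over $j\le m$, we get
\begin{equation}\label{crit}
y^*\Pi_mu^n>c/2\qquad\mbox{for fixed $m$ and all large $n$.}
\end{equation}

Let $H(m,m')$ be the span of the $\xi_\gamma$ with $\gamma_j=1$ for $j\le m$
and $\gamma_j=0$ for $j>m'$. The union of these spaces over $m'$ is dense in
the range of $\Pi_m$. Let $D(m')$ be the part of $D_1$ with indices $j\le m'$.
For fixed $z\in\cF$, \eqref{c1} with a fixed weight gives
$\limsup_{m'}\|z\|_{D(m')}\le\|z\|_Y$.

Fix $M$. By these remarks, \eqref{crit} and \eqref{zero}, we can choose
inductively integers $m_1<m_1'<m_2<\dots<m_M'$ and disjointly supported
$z^1,\dots,z^M\in\cF$ such that the rows of $z^l$ lie in $H(m_l,m_l')$ and
$$
y^*z^l>c/2,\qquad\|z^l\|_{D(m_l')}\le2,\qquad
\prod_{m_l'<j\le m_{l+1}}\cos\delta_j\le M^{-2}\quad(l<M).
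$$
Let $w$ be a weight, and put $v^l=w^{D(m_l')}z^l$. The rows of $v^l$ still lie
in $H(m_l,m_l')$, and $\alpha(v^l)\le2$. By (i),
$\alpha(w^{D_1}\sum z^l)\le\alpha(\sum v^l)$.

If $x\in H$ has the tensor factor $\xi_j(n)$ at every place $j$ of a finite set
$J$, then \eqref{cos} gives
$$
p_\omega(x)\le\prod_{j\in J}(\cos\delta_j)^{|\omega_j-n|_j}\cdot p_{\omega'}(x),
$$
where $\omega'$ is $\omega$ with its entries in $J$ changed to $n$. Let $l<l'$
and $J=\{j:m_l'<j\le m_{l+1}\}$. The inequality applies to the rows of $v^l$
with $n=0$, and to those of $v^{l'}$ with $n=1$. Since
$|\omega_j|_j+|\omega_j-1|_j\ge1$, the two numerical factors have product at
most $M^{-2}$. So one of them is at most $1/M$.

Consequently, for given $\omega$ and $S$, all but at most one of the indices
$l$ satisfy $\sum_{i\in S}p_\omega(v^l_i)\le q(Sv^l)/M$. Hence
$q(S\sum v^l)\le2\max_lq(Sv^l)$, and
$$
\alpha\Big(\sum v^l\Big)^2\le4\sum\alpha(v^l)^2\le16M.
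$$
As $w$ was arbitrary, $cM/2<\|\sum z^l\|_Y\le4\sqrt M$. This is false for large
$M$.

\begin{prop}\label{map}
There is a nearsurjective map $f:X\to Y$ that changes each distance $t$ by at
most $C\vp(t)+A$, where $C$ is an absolute constant and $A$ depends on $\vp$.
\end{prop}
{\bf Proof.} Let $R_j\le r\le R_{j+1}$. Write $D_0=D+B$ and $D_1=D'+B'$, where
$D$ and $D'$ consist of the terms with index less than $j$. Then $B$ and $B'$
have size $b_j$. Put
$$
T_r=O_1(\delta_1)\cdots O_{j-1}(\delta_{j-1})O_j(\theta),\qquad
\theta=\frac{\delta_j}{\eta_j}\int_{R_j}^rh(t)\frac{dt}t\in[0,\delta_j].
$$
By (iii), the product of the first $j-1$ rotations is an isometry from
$\|\cdot\|_D$ to $\|\cdot\|_{D'}$. Also $O_j(\delta_j)$ and its power
$O_j(\pi/2)$ preserve both norms. We have
$$
O_j(\theta)=\cos\theta\,I+\sin\theta\,O_j(\pi/2)
=\frac{\sin(\delta_j-\theta)}{\sin\delta_j}I+\frac{\sin\theta}{\sin\delta_j}O_j(\delta_j),
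$$
and the last two coefficients have sum at most
$1/\cos(\delta_j/2)\le1+\delta_j^2$. The same applies to $O_j(-\theta)$. Thus,
for $R_j\le s\le r\le R_{j+1}$,
\begin{equation}\label{T}
\|T_r\|,\|T_r^{-1}\|\le1+\delta_j^2,\qquad
\|T_r-T_s\|\le2\int_s^rh(t)\frac{dt}t .
\end{equation}
These bounds hold between $\|\cdot\|_D$ and $\|\cdot\|_{D'}$, and hence also
between $\|\cdot\|_{D,w}$ and $\|\cdot\|_{D',w}$. Note that
$\delta_j^2\le\eta_j^2\le h(r)$.

For a weight $w$ define a linear bijection of $\cF$ by
$$
L_r^w=w^{-B'}T_rw^B.
$$
The two definitions at $r=R_{j+1}$ agree, because
$O_j(\delta_j)P_{j,0}=P_{j,1}O_j(\delta_j)$. For $0<r<R_1$ we take $j=1$ and
$L_r^w=L_{R_1}^w$. Write $c(u,w)=\|w^Bu\|_{D,w}$; this quantity depends on $j$.
By \eqref{T} and two applications of \eqref{c3},
\begin{equation}\label{L1}
\big|\,\|L_r^wu\|_Y-\|u\|_X\big|\le\delta_j^2\|u\|_X+C\sqrt{b_j}\,c(u,w).
\end{equation}

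Next let $w'\ge w/2$, and put $v=w^Bu$ and $v'=(w')^Bu$. Then
$$
L_r^{w'}u-L_r^wu=(w')^{-B'}\big[T_r(v'-v)+T_rv-(w'/w)^{B'}T_rv\big].
$$
By \eqref{c2}, $\|v'-v\|_{D,w'}$ and the $\|\cdot\|_{D',w'}$-norm of the
bracket are at most $Cb_jc(u,w)$. With \eqref{c3} this yields
\begin{equation}\label{L2}
c(u,w')\le Cc(u,w),\qquad\|L_r^{w'}u-L_r^wu\|_Y\le Cb_jc(u,w).
\end{equation}

For each $u\in\cF$ choose by Lemma \ref{control} a weight $w(u)$ with
$\|u\|_{D_0,w(u)}\le2\|u\|_X$. By \eqref{c1}, $c(u,w(u))\le4\|u\|_X$ for every
$j$. Put $L_ru=L_r^{w(u)}u$. We verify the hypotheses of Lemma \ref{glue} on
$\cF$, with absolute constants.

Let $\|u\|_X,\|u'\|_X\le r$ and $w=(w(u)+w(u'))/2$. By \eqref{L2},
$L_ru-L_ru'$ is within $Cb_jr$ of $L_r^w(u-u')$, and $c(u-u',w)\le Cr$. Since
$\sqrt{b_j}\,r\le1$, \eqref{L1} gives \eqref{ga}. If $s\le r$ lie in the same
interval $[R_j,R_{j+1}]$, then \eqref{c3} and \eqref{T} give
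$$
\|L_ru-L_su\|_Y\le C\|u\|_X\int_s^rh(t)\frac{dt}t .
$$
Adding over the intervals, we obtain \eqref{gb}. So $f(u)=L_{\|u\|_X}u$ changes
each distance $t$ in $\cF$ by at most $C\vp(t)+C$.

Let $0\ne y\in\cF$. Choose a weight $w$ with $\|y\|_{D_1,w}\le2\|y\|_Y$, and
put $u_r=(L_r^w)^{-1}y$. By \eqref{c1} and \eqref{T}, $c(u_r,w)\le8\|y\|_Y$.
Since $b_0$ is small, \eqref{c3} and \eqref{L1} give
$$
\|y\|_Y/4\le\|u_r\|_X\le C\|y\|_Y .
$$
The vector $u_r$ has a fixed finite support, and its rows depend continuously
on $r$. Hence $\|u_r\|_X=r$ for some $r>0$. Put $u=u_r$ for this $r$. Comparing
both $w$ and $w(u)$ with their mean by \eqref{L2}, we get
$$
\|f(u)-y\|_Y=\|L_r^{w(u)}u-L_r^wu\|_Y\le Cb_jr\le C.
$$
Thus $f(\cF)$ comes within a bounded distance of every point of $Y$. Finally,
extend $f$ to $X$ by assigning to each $x\notin\cF$ the value of $f$ at a point
of $\cF$ within distance one of $x$. This changes only the additive
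constant.\\

We can now state and prove our main theorem.

\begin{thm}\label{mainthm}
For a gauge $\vp$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\displaystyle\int_1^\iy\Big(\frac{\vp(t)}t\Big)^{3/2}\frac{dt}t<\iy$.
\item[\rm(b)] Whenever there is a nearsurjective $\vp$-nearisometry between two
Banach spaces, both of them are reflexive or neither is.
\end{itemize}
If {\rm(a)} fails, there is a bijective $\vp$-nearisometry of a separable
Banach space containing $\ell_1$ onto a separable reflexive Banach space.
\end{thm}
{\bf Proof.} Proposition \ref{pos} shows that (a) implies (b). Suppose that (a)
fails. Carry out the construction of this section for the gauge $\vp/(2C)$,
where $C$ is the constant of Proposition \ref{map}. By that proposition and
Lemma \ref{bij}, there is a bijection of $X$ onto $Y$ that changes each
distance $t$ by at most $\vp(t)/2$ plus a constant. Now apply \eqref{scale} and
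Proposition \ref{spaces}.

\begin{rems}\rm
1. Theorems \ref{uc} and \ref{mainthm} concern surjective maps, and the errors
that they allow can be almost linear. By Theorem \ref{into}, no unbounded error
is allowed once nearsurjectivity is dropped.

2. Unlike the map of Theorem \ref{uc}, the bijection in Theorem \ref{mainthm}
is not claimed to be continuous.
\end{rems}

{\small
\begin{thebibliography}{DFJP}
\bibitem[AhL]{AhL} I. Aharoni and J. Lindenstrauss, An extension of a result of
Ribe, Israel J. Math. 52 (1985), 59--64.
\bibitem[BaL]{BaL} F. Baudier and G. Lancien, Tight embeddability of proper and
stable metric spaces, Anal. Geom. Metr. Spaces 3 (2015), 140--156.
\bibitem[CDZ]{CDZ} L. Cheng, Y. Dong and W. Zhang, On stability of nonlinear
non-surjective $\ve$-isometries of Banach spaces, J. Funct. Anal. 264 (2013),
713--734.
\bibitem[Dav]{Dav} A.M. Davie, The approximation problem for Banach spaces,
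Bull. London Math. Soc. 5 (1973), 261--266.
\bibitem[DFJP]{DFJP} W.J. Davis, T. Figiel, W.B. Johnson and A. Pe\l czy\'nski,
Factoring weakly compact operators, J. Funct. Anal. 17 (1974), 311--327.
\bibitem[Gev]{Gev} J. Gevirtz, Stability of isometries on Banach spaces, Proc.
Amer. Math. Soc. 89 (1983), 633--636.
\bibitem[Gor]{Gor} R. G\'orak, Perturbations of isometries between Banach
spaces, arXiv:1105.0854.
\bibitem[Gro]{Gro} A. Grothendieck, Crit\`eres de compacit\'e dans les espaces
fonctionnels g\'en\'eraux, Amer. J. Math. 74 (1952), 168--186.
\bibitem[HyU]{HyU} D.H. Hyers and S.M. Ulam, On approximate isometries, Bull.
Amer. Math. Soc. 51 (1945), 288--292.
\bibitem[Jam]{Jam} R.C. James, Weak compactness and reflexivity, Israel J.
Math. 2 (1964), 101--119.
\bibitem[Ka1]{Ka1} N.J. Kalton, Coarse and uniform embeddings into reflexive
spaces, Q. J. Math. 58 (2007), 393--414.
\bibitem[Ka2]{Ka2} N.J. Kalton, Examples of uniformly homeomorphic Banach
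spaces, Israel J. Math. 194 (2013), 151--182.
\bibitem[KaO]{KaO} N.J. Kalton and M.I. Ostrovskii, Distances between Banach
spaces, Forum Math. 11 (1999), 17--48.
\bibitem[KrM]{KrM} J.-L. Krivine and B. Maurey, Espaces de Banach stables,
Israel J. Math. 39 (1981), 273--295.
\bibitem[LiS]{LiS} J. Lindenstrauss and A. Szankowski, Non linear perturbations
of isometries, Ast\'erisque 131 (1985), 357--371.
\bibitem[OAI]{OAI} OpenAI, Lipschitz equivalent separable Banach spaces need
not be linearly isomorphic, preprint, 2026.
\bibitem[OmS]{OmS} M. Omladi\v c and P. \v Semrl, On non linear perturbations
of isometries, Math. Ann. 303 (1995), 617--628.
\bibitem[Ost]{Ost} M.I. Ostrovskii, Topologies on the set of all subspaces of a
Banach space and related questions of Banach space geometry, Quaestiones Math.
17 (1994), 259--319.
\bibitem[Pis]{Pis} G. Pisier, Factorization of operators through $L_{p\iy}$ or
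$L_{p1}$ and non-commutative generalizations, Math. Ann. 276 (1986), 105--136.
\bibitem[Rib]{Rib} M. Ribe, Existence of separable uniformly homeomorphic
nonisomorphic Banach spaces, Israel J. Math. 48 (1984), 139--147.
\bibitem[San]{San} B.L. Sanders, Decompositions and reflexivity in Banach
spaces, Proc. Amer. Math. Soc. 16 (1965), 204--208.
\bibitem[SeV]{SeV} P. \v Semrl and J. V\"ais\"al\"a, Nonsurjective
nearisometries of Banach spaces, J. Funct. Anal. 198 (2003), 268--278.
\bibitem[Tan]{Tan} R. Tanaka, Nonisomorphic separable Banach spaces at
Lipschitz distance one, arXiv:2611.06493.
\bibitem[Vai]{Vai} J. V\"ais\"al\"a, A proof of the Mazur--Ulam theorem, Amer.
Math. Monthly 110 (2003), 633--635.
\end{thebibliography}
}

\end{document}
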